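\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inj}{inj}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The sharp inscribed radius estimate via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the sharp inscribed radius estimate of Brendle and Hung for a fully nonlinear flow of two-convex hypersurfaces. The proof consists of two maximum principle arguments, and needs neither integral estimates nor a priori bounds for the derivatives of the curvature.
\end{abstract}
\maketitle

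\section{Introduction}

The inscribed radius of a domain at a boundary point is the largest possible radius of a ball in the domain which touches the boundary at that point. For embedded mean convex solutions of mean curvature flow, it is at least a fixed multiple of $H^{-1}$. This goes back to White \cite{White1},\cite{White2} and Sheng and Wang \cite{Sheng-Wang}. Andrews \cite{Andrews} found a proof by a two-point maximum principle, which Andrews, Langford, and McCoy \cite{ALM} extended to concave speeds. The optimal multiple at points of large curvature was obtained by Brendle \cite{Brendle1},\cite{Brendle2} using Stampacchia iteration. Haslhofer and Kleiner \cite{HK} then deduced Brendle's estimate from their compactness theory for mean curvature flow.

We are concerned with the analogous estimate for the flow of Brendle and Huisken \cite{BH}. Fix $n \geq 2$, $\kappa \geq 0$, and $T<\infty$. Let $F: M^n \times [0,T) \to X^{n+1}$ be a family of closed, embedded hypersurfaces $M_t$ in a Riemannian manifold. As in \cite{BH}, each $M_t$ is the boundary of a compact domain $\Omega_t$. We denote by $\nu$ the \emph{inward} unit normal and by $\lambda_1 \leq \hdots \leq \lambda_n$ the principal curvatures. The hypersurfaces are called $\kappa$-two-convex if $\lambda_1+\lambda_2>2\kappa$, and they move with velocity $G_\kappa$ if
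\[\frac{\partial F}{\partial t} = G_\kappa \, \nu, \qquad G_\kappa = \Big ( \sum_{i<j} \frac{1}{\lambda_i+\lambda_j-2\kappa} \Big )^{-1}.\]
For two points $x,y \in M$, put
\[w = \exp_{F(x,t)}^{-1}(F(y,t)), \qquad d = |w|, \qquad s = \langle w,\nu(x,t) \rangle.\]
The reciprocal of the inscribed radius is
\[\mu(x,t) = \sup \Big \{ \frac{2s}{d^2} : y \in M, \ 0 < d \leq \tfrac{1}{2} \inj(X) \Big \}.\]

\begin{theorem}[Brendle and Hung \cite{Brendle-Hung}]
\label{main.theorem}
Suppose that the closed, embedded, $\kappa$-two-convex hypersurfaces $M_t$, $t \in [0,T)$, move with velocity $G_\kappa$. For each $\delta>0$, we have
\[\mu \leq \Big ( \frac{(n-1)(n+2)}{4}+\delta \Big ) \, G_\kappa + C_1,\]
where $C_1$ depends only on $\delta$, $T$, $M_0$, and $X$.
\end{theorem}

The number $\alpha = \frac{(n-1)(n+2)}{4}$ is optimal, being the value of $\mu/G_0$ on the cylinder $S^{n-1} \times \R$.

The proof in \cite{Brendle-Hung} first bounds $\lambda_n$ by a blow-up argument, and then bounds $\mu$ by $L^p$ estimates and Stampacchia iteration. It relies on the convexity estimate and the curvature derivative estimate of \cite{BH}, and on an inequality for $\Delta \mu$ from \cite{Brendle2}. Langford and Lynch \cite{LL} (see also \cite{Langford}) treated general concave speeds in Euclidean space. They avoid the derivative estimate by performing a Stampacchia iteration in each of the two steps. We keep the division into two steps, but use none of these tools. From \cite{BH}, we need only the concavity of $G_\kappa$ and the standard evolution equations.

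In Section \ref{ellipsoids}, we show that any bound for $\lambda_n$ in terms of $G_\kappa$ implies almost the same bound for $\mu$. The calculation follows \cite{Andrews},\cite{ALM}, and keeps the favorable gradient term exploited in \cite{Brendle1}. That term vanishes when the inscribed ball touches $M_t$ at two antipodal points. The new idea is to replace the ball by a slightly flattened ellipsoid. This produces a second favorable term, which is effective precisely in the antipodal case.

In Section \ref{eigenvalue}, we bound $\lambda_n$. As in \cite{White2},\cite{HK},\cite{Brendle-Hung}, we study points of large curvature at which a scale-invariant ratio is almost maximal. However, we do not pass to a limit flow. Instead, a barrier argument modeled on Bony's propagation of maxima \cite{Bony} shows that the flow must come close to any path made up of arcs of principal curvature circles. If there are two distinct nonzero principal curvatures, one such path leads to the center of the inscribed ball, which is impossible. The only remaining cases are the sphere and the cylinder.

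\section{Basic properties of the flow}

From now on, we write $G$ for $G_\kappa$. The letters $C$ and $c$ stand for large and small positive constants which do not depend on the point in spacetime. Since $G>0$, the domains $\Omega_t$ are decreasing, so only the geometry of $X$ near the compact set $\Omega_0$ plays a role.

In a principal frame, the tensor $\gamma^{ij} = \frac{\partial G}{\partial h_{ij}}$ is diagonal, with entries
\[\gamma_i = \sum_{j \neq i} \frac{G^2}{(\lambda_i+\lambda_j-2\kappa)^2} \in (0,n-1].\]
We put
\[\tau = \sum_i \gamma_i, \qquad Q = \sum_i \gamma_i \lambda_i^2, \qquad \cL = \frac{\partial}{\partial t} - \gamma^{ij} \nabla_i \nabla_j.\]
The function $G$ is smooth and concave in $h$ (see \cite[Section 2]{BH}; it is affine if $n=2$), and homogeneous of degree one in $h-\kappa g$. Therefore,
\begin{equation}
\label{concavity}
G(h) = \sum_i \gamma_i \, (\lambda_i-\kappa), \qquad G(\tilde{h}) \leq \sum_i \gamma_i \, (\tilde{h}_{ii}-\kappa)
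\end{equation}
for every $\kappa$-two-convex matrix $\tilde{h}$. In an evolving orthonormal frame, we have $\frac{\partial}{\partial t} h = \nabla^2 G + G h^2 + O(G)$. Together with Simons' identity and (\ref{concavity}), this gives the standard equations
\begin{align}
\label{evolution.G}
\cL G &= (Q+O(1)) \, G, \\
\label{evolution.h}
\cL h_{ij} &= Q \, h_{ij} - \kappa\tau \, h_{ik} h_{kj} + \frac{\partial^2 G}{\partial h_{kl} \, \partial h_{pq}} \, \nabla_i h_{kl} \, \nabla_j h_{pq} + O(|h|+1),
\end{align}
where the error terms come from the curvature of $X$. The second and third terms on the right of (\ref{evolution.h}) are negative semidefinite. Hence, $A = h/G$ satisfies
\begin{equation}
\label{evolution.A}
\cL A \leq \frac{2}{G} \, \gamma^{ij} \, \nabla_i G \, \nabla_j A + C \, (|A|+G^{-1}) \, g.
\end{equation}

\begin{lemma}[cf. {\cite[Section 2]{BH}}]
\label{basic}
We have $G \geq c$, $|h| \leq CG$, $\gamma_i \geq c$, and $cG^2 \leq Q \leq CG^2$.
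\end{lemma}

\begin{proof}
The first bound follows from (\ref{evolution.G}) and the maximum principle. Two-convexity implies $|h| \leq C\lambda_n$ and $G \leq 2\lambda_n$. Hence, the maximum principle applied to (\ref{evolution.A}) shows that $\max_{M_t} \lambda_n/G$ grows at most exponentially. This proves the second bound, and the others follow from the formula for $\gamma_i$.
\end{proof}

\section{Inscribed ellipsoids}
\label{ellipsoids}

\begin{proposition}
\label{mu.bound}
Suppose that $\lambda_n \leq \beta G + C_0$ on $M \times [0,T)$, where $\beta$ and $C_0$ are positive constants. Then, for each $\delta>0$, there is a constant $C_1$ such that $\mu \leq (\beta+\delta) \, G + C_1$.
\end{proposition}

\begin{proof}
Let $\beta' = \beta+\frac{\delta}{2}$ and
\[\psi = K e^{Bt} \, G^{1-\sigma}, \qquad \varphi = \beta' G + \psi.\]
The numbers $\eps,\sigma \in (0,\frac{1}{4})$ and $B,K \geq 1$ will be chosen in this order; the constants in $C$, $c$, and $O(\cdot)$ do not depend on them. If $K$ is large, then Lemma \ref{basic} and the hypothesis give
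\begin{equation}
\label{phi.large}
\varphi \geq cK, \qquad |h| \leq C\varphi, \qquad \varphi-\lambda_i \geq \Big ( 1-\frac{\beta}{\beta'} \Big ) \, \varphi.
\end{equation}
Since $G^{1-\sigma}$ is a concave function of $G$, equation (\ref{evolution.G}) implies
\begin{equation}
\label{evolution.phi}
\cL \varphi \geq ((1-\sigma) \, Q - C) \, \varphi + B\psi.
\end{equation}
We will show that the two-point function
\[Z(x,y,t) = \frac{1}{2} \, \varphi(x,t) \, N - s, \qquad N = d^2+\eps s^2,\]
is positive for $0 < d \leq \frac{1}{2} \inj(X)$. This gives $\mu \leq (1+\eps) \, \varphi$. The proposition then follows from Young's inequality, provided that $(1+\eps) \, \beta' < \beta+\delta$.

If $K$ is large, then $Z>0$ at $t=0$. Moreover, $Z \leq 0$ implies $d \leq 2/\varphi \leq C/K$. Finally, as $y \to x$, we have $2s/d^2 \leq \lambda_n+o(1) < \varphi$, uniformly on compact time intervals. Hence, if the assertion fails, there is a first time $\bar{t}>0$ at which $Z$ has a zero $(\bar{x},\bar{y})$ with $\bar{x} \neq \bar{y}$. At this point,
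\[s = \frac{1}{2} \, \varphi N > 0, \qquad \varphi s \leq \varphi d \leq 2.\]
We work in normal coordinates centered at $F(\bar{x},\bar{t})$, and use the Euclidean inner product of these coordinates. Thus, $F(\bar{y},\bar{t}) = w$. Curvature quantities and $\nu$ are evaluated at $\bar{x}$ unless indicated otherwise. Let $e_1,\hdots,e_n$ be a principal frame at $\bar{x}$, and put $\omega = w/d$ and $\omega_i = \langle \omega,e_i \rangle$.

\medskip
\textit{Step 1: A frame at $\bar{y}$.} The open ellipsoid
\[E = \Big \{ z : \frac{1}{2} \, \varphi \, (|z|^2+\eps \langle z,\nu \rangle^2) < \langle z,\nu \rangle \Big \}\]
does not meet $M_{\bar{t}}$, and contains small positive multiples of $\nu$. Hence, $E \subset \Omega_{\bar{t}}$, and $\partial E$ is tangent to $M_{\bar{t}}$ at $w$. The inward Euclidean unit normal $\tilde{\nu}$ of $\partial E$ at $w$ is given by
\[b \, \tilde{\nu} = a\nu - \varphi w, \qquad a = 1-\eps\varphi s \in [\tfrac{1}{2},1], \qquad b^2 = a^2+\eps\varphi^2 s^2,\]
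where the formula for $b>0$ follows from $Z=0$. The metric at $w$ is Euclidean up to $O(d^2)$, so $\nu(\bar{y}) = \tilde{\nu}+O(d^2)$.

Since $0 \leq b-a \leq 2\eps\varphi d$, the vector $b \, (\nu-\tilde{\nu}) = \varphi w + (b-a) \, \nu$ is a multiple of $\omega+\theta\nu$ for some $\theta \in [0,2\eps]$. The reflection along this vector exchanges $\nu$ and $\tilde{\nu}$, and so maps $T_{\bar{x}} M$ onto $T_{\bar{y}} M$. Reflecting the $e_i$ and applying the Gram-Schmidt process, we obtain a basis $e_1',\hdots,e_n'$ of $T_{\bar{y}} M$ which is orthonormal for the Riemannian metric and satisfies
\begin{equation}
\label{v}
v_i := e_i'-e_i = -2\omega_i \, \omega + O(\eps |\omega_i|+d^2).
\end{equation}
Note also that $2 \langle v_i,e_i \rangle = -|v_i|^2+O(d^2)$.

\medskip
\textit{Step 2: The derivatives of $d^2$ and $s$.} Let $\partial_i$ denote differentiation along the geodesic in $M_{\bar{t}} \times M_{\bar{t}}$ which passes through $(\bar{x},\bar{y})$ with velocity $(e_i,e_i')$. Put $\cD = \frac{\partial}{\partial t} - \sum_i \gamma_i \, \partial_i^2$. At the point $(\bar{x},\bar{y},\bar{t})$, we have
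\[\partial_i Z = 0, \qquad \cD Z \leq 0, \qquad \cD \varphi = \cL \varphi.\]
The identity $\frac{\partial}{\partial t} \nu = -\nabla G$ and the Codazzi equations give
\[\partial_i \nu = -\lambda_i e_i, \qquad \cD \nu = Q\nu + O(1).\]
The Christoffel symbols vanish at $0$ and are $O(d)$ at $w$. Hence, (\ref{concavity}) gives
\[\cD F(x) = -\kappa\tau \, \nu, \qquad \cD F(y) = -\tilde{\tau} \, \nu(\bar{y}) + O(d),\]
where $\tilde{\tau} = \sum_i \gamma_i \, h_{\bar{y}}(e_i',e_i') - G(\bar{y}) \geq \kappa\tau \geq 0$. Consequently, the coordinate difference $W = F(y)-F(x)$ satisfies
\begin{equation}
\label{DW}
\langle \tilde{\nu},\cD W \rangle \leq -\kappa\tau \, (1-Cd^2) + \kappa\tau + Cd \leq Cd.
\end{equation}

In normal coordinates, $d^2 = |W|^2+R_4$ and $s = \langle W+R_3,\nu(x) \rangle$. Here, $R_k$ is a smooth function of $(F(x),F(y))$, with uniformly bounded derivatives, which vanishes to order $k$ at $(0,0)$. It also vanishes identically when $F(x)=0$, so $\cD F(y)$ does not contribute to $\cD R_k$. Using $|h| \, d \leq C$, we obtain
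\begin{align*}
\partial_i (d^2) &= 2 \langle w,v_i \rangle + O(d^3), \\
\partial_i s &= \langle \nu,v_i \rangle - \lambda_i d \, \omega_i + O(d^2), \\
\cD (d^2) &= 2 \langle w,\cD W \rangle - 2 \sum_i \gamma_i \, |v_i|^2 + O(d^2), \\
\cD s &= \langle \nu,\cD W \rangle + Qs - \sum_i \gamma_i \lambda_i \, |v_i|^2 + O(d).
\end{align*}

\medskip
\textit{Step 3: The sign of $\cD Z$.} By the product rule,
\[\cD Z = \frac{s}{\varphi} \, \cL \varphi + \frac{\varphi}{2} \, \cD (d^2) - a \, \cD s - \sum_i \gamma_i \, \big ( \partial_i \varphi \, \partial_i N + \eps\varphi \, (\partial_i s)^2 \big ).\]
The terms involving $\cD W$ add up to $-b \, \langle \tilde{\nu},\cD W \rangle$. Thus, (\ref{evolution.phi}) and (\ref{DW}) imply
\begin{equation}
\label{DZ}
\cD Z \geq s \, \Big ( (\eps\varphi s-\sigma) \, Q + \frac{B\psi}{\varphi} \Big ) + \sum_i \gamma_i \, I_i - Cd,
\end{equation}
where
\[I_i = -\partial_i \varphi \, \partial_i N - (\varphi-a\lambda_i) \, |v_i|^2 - \eps\varphi \, (\partial_i s)^2.\]
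Since $\partial_i Z = 0$ and $\langle \tilde{\nu},e_i' \rangle = 0$, we have
\[\frac{N}{2} \, \partial_i \varphi = b \, \langle \tilde{\nu},v_i \rangle - a\lambda_i d \, \omega_i + O(d^2) = (\varphi-a\lambda_i) \, d \, \omega_i + O(d^2).\]
Combining this with (\ref{v}) and Step 2 gives
\begin{align*}
d \, \partial_i \varphi &= 2 \, (\varphi-\lambda_i) \, \omega_i + O(\eps\varphi |\omega_i|+d), \\
d^{-1} \, \partial_i N &= -4\omega_i + O(\eps |\omega_i|+d^2), \\
|v_i|^2 &= 4\omega_i^2 + O(\eps\omega_i^2+d^2), \\
\partial_i s &= O(|\omega_i|+d^2).
\end{align*}
As $\varphi d \leq 2$, it follows that $I_i = 4 \, (\varphi-\lambda_i) \, \omega_i^2 + O(\eps\varphi\omega_i^2+d)$. In view of (\ref{phi.large}), we can fix $\eps$ so small that $I_i \geq c\varphi\omega_i^2 - Cd$. Since $\sum_i \omega_i^2 = 1-s^2/d^2$, the inequality (\ref{DZ}) becomes
\[\cD Z \geq s \, \Big ( (\eps\varphi s-\sigma) \, Q + \frac{B\psi}{\varphi} \Big ) + c\varphi \, \Big ( 1-\frac{s^2}{d^2} \Big ) - Cd.\]

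\textit{Case 1:} Suppose that $2s^2 \leq d^2$. Then $\cD Z \geq c\varphi - C\sigma\varphi - C/\varphi$. This is positive if $\sigma$ is small and $K$ is large.

\textit{Case 2:} Suppose that $2s^2 > d^2$. Then $d \leq 2s$ and $\varphi s = 2s^2/N \geq \frac{1}{2}$. Taking $\sigma \leq \frac{\eps}{4}$ and using $\psi \geq G^{1-\sigma}$, we obtain
\[\cD Z \geq s \, \Big ( c\eps \, G^2 + \frac{B}{1+\beta' G^\sigma} - C \Big ).\]
If $B$ is large, this is positive whatever the value of $G$.

In both cases, we have contradicted $\cD Z \leq 0$.
\end{proof}

Lemma \ref{basic} and Proposition \ref{mu.bound} already yield the noncollapsing estimate of \cite{ALM},\cite{BH}: there is a constant $\rho>0$ such that
\begin{equation}
\label{noncollapsing}
\mu \leq \rho^{-1} \, G.
\end{equation}

\section{The largest curvature eigenvalue}
\label{eigenvalue}

To a point on a hypersurface in $\R^{n+1}$, we attach the triple
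\[\xi = (F,\nu,h) \in \R^{n+1} \times \R^{n+1} \times \mathrm{Sym}(n+1),\]
where $h$ is extended by $h\nu=0$. Rigid motions act on such triples in the obvious way. By the Gauss-Weingarten equations, the derivative of $\xi$ in a tangent direction $e$ is $Y(\xi,e)+(0,0,\nabla_e h)$, where
\[Y(\xi,e) = (e, \, -he, \, h^2 e \otimes \nu + \nu \otimes h^2 e).\]
We call a piecewise smooth path of congruent triples $\zeta(r)$ \emph{admissible} if $\zeta' = Y(\zeta,e)$, where $e=e(r)$ is a unit vector orthogonal to the second component of $\zeta(r)$.

\begin{lemma}
\label{path}
Let $\xi_0 = (0,\nu_0,h_0)$, where $|\nu_0|=1$ and $h_0\nu_0=0$. If $h_0$ has two distinct nonzero eigenvalues, then there is an admissible path from $\xi_0$ to a triple whose first component is $\rho\nu_0$.
\end{lemma}

\begin{proof}
Let $k_1 \neq k_2$ be these eigenvalues, with unit eigenvectors $e_1,e_2$. Denote by $R_j(\theta)$ the rotation of $\R^{n+1}$ by the angle $\theta$, parallel to the plane spanned by $\nu_0$ and $e_j$, which fixes the point $\nu_0/k_j$. When the origin moves with velocity $e_j$, the vectors $\nu_0$ and $e_j$ have derivatives $-k_j e_j$ and $k_j \nu_0$, so $\xi_0$ has derivative $Y(\xi_0,e_j)$. Thus, after a reparametrization, $\theta \mapsto R_j(\theta) \, \xi_0$ is admissible in either direction, and so is its image under any rigid motion. Concatenating such arcs, we can join $\xi_0$ to its image under any element of the group $\Gamma$ generated by the rotations $R_j(\theta)$.

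Identify the plane spanned by $\nu_0$ and $e_1$ with $\mathbb{C}$, so that $\nu_0=1$ and $e_1=i$. On this plane,
\[R_1(\theta) \, z = \frac{1}{k_1} + e^{i\theta} \Big ( z-\frac{1}{k_1} \Big ), \qquad R_2(\pi) \, z = \frac{2}{k_2}-\bar{z}.\]
Hence, $(R_2(\pi) R_1(\theta))^2$ acts as translation by $2 \, (k_2^{-1}-k_1^{-1}) \, (1-e^{-i\theta})$. Combining $\theta$ with $-\theta$ gives translation by $4 \, (k_2^{-1}-k_1^{-1}) \, (1-\cos \theta)$. These translations generate all real translations, so some element of $\Gamma$ maps $0$ to $\rho\nu_0$.
\end{proof}

\begin{proposition}
\label{lambda.bound}
For each $\delta>0$, there is a constant $C_0$ such that $\lambda_n \leq (\alpha+\delta) \, G + C_0$.
\end{proposition}

\begin{proof}
By Lemma \ref{basic}, we may assume that $G$ is unbounded. Fix $p>\delta^{-1} \log n$, and let
\[u = \tr e^{pA}, \qquad \bar{u} = \lim_{K \to \infty} \, \sup_{\{G \geq K\}} u.\]
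(Convex functions of $A$ are used in a similar way in \cite{LL}.) Since $\lambda_n/G \leq p^{-1} \log u$, it suffices to prove $\bar{u} \leq n \, e^{p\alpha}$. The function $\tr e^{pA}$ is increasing in $A$, and uniformly convex on bounded sets. Hence, (\ref{evolution.A}) and Lemma \ref{basic} imply
\begin{equation}
\label{evolution.u}
\cL u \leq \frac{2}{G} \, \gamma^{ij} \, \nabla_i G \, \nabla_j u - c \, |\nabla A|^2 + C.
\end{equation}
Choose a sequence of spacetime points along which $G \to \infty$, $u \to \bar{u}$, and the eigenvalues of $A$ converge to $a_1 \leq \hdots \leq a_n$. Then $a_1+a_2 \geq 1$ and $\sum_{i<j} (a_i+a_j)^{-1} = 1$.

\begin{claim}
The nonzero numbers among $a_1,\hdots,a_n$ are all equal.
\end{claim}

Given the claim, either $a_1 = \hdots = a_n = \frac{n(n-1)}{4}$, or $a_1=0$ and $a_2 = \hdots = a_n = \alpha$. In both cases $\bar{u} \leq n \, e^{p\alpha}$, as required.

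Suppose that the claim is false. Let $\xi_0 = (0,\nu_0,h_0)$, where $h_0$ has eigenvalues $a_1,\hdots,a_n$ on $\nu_0^\perp$. Let $\zeta(r)$, $r \in [0,\ell]$, be the path provided by Lemma \ref{path}. We will show that the rescaled flow passes close to every $\zeta(r)$.

\medskip
\textit{Step 1: Rescaling.} Let $\Lambda$ be a large number, and let $\eps = e^{-2\Lambda}$. The constants below do not depend on $\Lambda$. Take a point $(\bar{x},\bar{t})$ in our sequence, and rescale parabolically so that $G(\bar{x},\bar{t})=1$. We introduce normal coordinates centered at $F(\bar{x},\bar{t})$ with $\nu(\bar{x},\bar{t}) = \nu_0$, and define $\xi(x,t)$ using the components of $F$, $\nu$, and $h$ in these coordinates. By going far enough along the sequence and rotating the coordinates, we can arrange the following for the rescaled flow:
\begin{itemize}
\item The flow is defined for $\bar{t}-1 \leq t \leq \bar{t}$, we have $\kappa \leq \eps$, and the metric is $\eps$-close in $C^3$ to the Euclidean metric on $\{|z| \leq \ell+2\}$.
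\item We have $|\xi(\bar{x},\bar{t})-\xi_0| \leq \eps$ and $u(\bar{x},\bar{t}) \geq \bar{u}-\eps$.
\item We have $u \leq \bar{u}+\eps$ wherever $G \geq \frac{1}{2}$, and (\ref{evolution.u}) holds with $\eps$ in place of the last term.
\end{itemize}
By (\ref{noncollapsing}), the open coordinate ball $B_\rho(\rho\nu_0)$ lies in the interior of $\Omega_{\bar{t}}$. Since the domains are decreasing,
\begin{equation}
\label{empty.ball}
M_t \cap B_\rho(\rho\nu_0) = \emptyset \quad \text{for all } t \leq \bar{t}.
\end{equation}
On the compact set $P = \{\bar{t}-1 \leq t \leq \bar{t}, \ |F| \leq \ell+1, \ G \geq \frac{1}{2}\}$, we define
\[v = \bar{u}+2\eps-u, \qquad f = \log \frac{v}{\eps} \geq 0, \qquad D_r = |\xi-\zeta(r)|^2 + \bar{t}-t \geq 0.\]
The function
\[m(r) = \min_P \, (f+\Lambda D_r)\]
is Lipschitz continuous, and $m(0) \leq \log 3 + \Lambda\eps^2 \leq 2$.

We fix $0<\eta<\min\{1,\rho^2\}$, independent of $\Lambda$, with the following property: if $\Lambda$ is large and $D_r<\eta$, then $\frac{1}{2} < G < 2$, and at least two eigenvalues of $A$ have absolute value at least $c$. This is possible because $\zeta(r)$ is congruent to $\xi_0$.

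\medskip
\textit{Step 2: Derivatives at a minimum point.} Suppose that $m(r)<\eta\Lambda$, and consider a point of $P$ where the minimum is attained. At this point, $D_r<\eta$ and $v \leq \eps e^\Lambda \leq \Lambda^{-2}$. In particular, the point is interior to $P$ relative to $\{t \leq \bar{t}\}$, so
\begin{equation}
\label{minimum}
\nabla f = -\Lambda \, \nabla D_r, \qquad \cL f \leq -\Lambda \, \cL D_r.
\end{equation}
As in \cite[Lemma 2.3]{Huisken}, the Codazzi equations allow us to control $\nabla h$ by $\nabla A$. Indeed, in a principal frame they give
\[A_{ii} \, \nabla_k G = G \, (\nabla_i A_{ki}-\nabla_k A_{ii}) + O(\eps) \quad \text{for } i \neq k.\]
For each $k$, there is an $i \neq k$ with $|A_{ii}| \geq c$. Hence, $|\nabla h| \leq C \, (|\nabla A|+\eps)$. Using (\ref{evolution.u}) and Young's inequality, we find $\cL v \geq c \, |\nabla h|^2 - C \, |\nabla v|^2 - C\eps$. Since $\eps \leq v \leq \Lambda^{-2}$, it follows that, for $\Lambda$ large,
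\[\cL f = \frac{\cL v}{v} + \gamma^{ij} \, \nabla_i f \, \nabla_j f \geq c\Lambda^2 \, |\nabla h|^2 + c \, |\nabla f|^2 - C.\]
On the other hand, $|h| \leq C$ and $\lambda_1+\lambda_2-2\kappa \geq G > \frac{1}{2}$, so the second derivatives of $G$ with respect to $h$ are bounded. Thus, (\ref{evolution.h}) and the Gauss-Weingarten equations give $|\cL \xi|+|\nabla \xi|^2 \leq C \, (1+|\nabla h|^2)$, hence $|\cL D_r| \leq C \, (1+|\nabla h|^2)$. Substituting these bounds into (\ref{minimum}) yields
\[c\Lambda^2 \, (|\nabla h|^2+|\nabla D_r|^2) \leq C\Lambda \, (1+|\nabla h|^2).\]
For $\Lambda$ large, we conclude that
\begin{equation}
\label{small.gradient}
|\nabla h|^2+|\nabla D_r|^2 \leq C\Lambda^{-1}.
\end{equation}

\medskip
\textit{Step 3: Moving along the path.} We stay at the same point. Write $\zeta'(r) = Y(\zeta(r),e)$ for the derivative from the right, and let $V$ be the tangential projection of $e$. Since $e$ is orthogonal to the second component of $\zeta(r)$, we have $|V-e| \leq C \, (D_r^{1/2}+\eps)$. Therefore,
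\[\nabla_V \xi = Y(\xi,V) + O(|\nabla h|+\eps) = \zeta'(r) + O(D_r^{1/2}+|\nabla h|+\eps).\]
Together with (\ref{small.gradient}), this implies
\[\frac{\partial D_r}{\partial r} = -\nabla_V D_r + 2 \, \langle \xi-\zeta(r),\nabla_V \xi-\zeta'(r) \rangle \leq C \, (\Lambda^{-1/2}+D_r).\]
Since $\Lambda D_r \leq m(r)$, the upper right derivative of $m$ satisfies
\[m'(r) \leq C \, (\Lambda^{1/2}+m(r))\]
as long as $m(r)<\eta\Lambda$. If $\Lambda$ is large, Gronwall's inequality now shows that $m(r) \leq C\Lambda^{1/2} < \eta\Lambda$ for all $r \in [0,\ell]$.

Taking $r=\ell$, we obtain a point of $P$ at which $|F-\rho\nu_0|^2 \leq D_\ell < \eta < \rho^2$. This contradicts (\ref{empty.ball}), and the claim is proved.
\end{proof}

\section{Proof of Theorem \ref{main.theorem}}

Proposition \ref{lambda.bound} gives $\lambda_n \leq (\alpha+\frac{\delta}{2}) \, G + C_0$. Applying Proposition \ref{mu.bound} with $\beta = \alpha+\frac{\delta}{2}$, and with $\frac{\delta}{2}$ in place of $\delta$, we obtain $\mu \leq (\alpha+\delta) \, G + C_1$. Since the flow is determined by $M_0$ and $X$, the constant $C_1$ depends only on $\delta$, $T$, $M_0$, and $X$. \qed

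\end{document}
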